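\documentclass{article}
\usepackage{amsmath,amssymb,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\id}{\mathrm{id}}
\newenvironment{pf}[1][Proof]{\emph{#1:}}{\begin{flushright}$\Box$\end{flushright}}

\title{Exact phase transitions for three Ramsey-like theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the adjacent Ramsey, Paris--Harrington and Kanamori--McAloon theorems we give a necessary and sufficient condition for provability, with no assumption on the shape or monotonicity of the parameter function. For adjacent Ramsey with a fixed number of coordinates we locate the transition between a function $t$ and the function $t+1$, except in one case, which we classify separately. We also refute two conjectures of Pelupessy.
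\end{abstract}

Weiermann's phase transition programme asks for which $f\colon\N\to\N$ a theory $T$ proves a parametrised statement $\varphi_f$. Thresholds were found for the Paris--Harrington theorem by Weiermann \cite{W} and by Weiermann and Van Hoof \cite{WH}, and for the Kanamori--McAloon theorem in \cite{KLOW} and \cite{CLW}. Pelupessy \cite{P} added Friedman's adjacent Ramsey theorem and treated all three by one method. These thresholds are stated for functions of the form $i\mapsto l^{-1}_{H^{-1}(i)}(i)$, where $(l_c)$ is a fixed scale and $H$ is increasing. They decide other functions by comparison.

Our first result is a criterion which applies to every $f$. A theory of the relevant strength proves $\varphi_f$ if and only if it proves that, for each $c$, some value $k$ is taken by $f$ more than $l_c(k)$ times. The proof extends the compression of colourings in \cite{P} to functions which need not be monotone, and it replaces the sharpening lemmas of \cite{P} by L\"ob's theorem.

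Our second result is a much finer transition, which appears when the number of coordinates in the adjacent Ramsey theorem is fixed. Compression as in \cite{P} uses additional coordinates, so a different construction is needed. We obtain an explicit $t$ such that the theorem in dimension $d+1$ is provable in $\IS_1$ for $t$ and unprovable in $\IS_d$ for $t+1$. The one exception is dimension two with two coordinates. Its threshold lies elsewhere, and this contradicts the lower bounds conjecture of \cite{P}.

Section~\ref{s:results} contains the definitions and the results. The unprovability halves are proved in Section~\ref{s:lower} and the provability halves in Section~\ref{s:upper}. Section~\ref{s:obs} deals with the two conjectures of \cite{P}.

\section{The three Ramsey-like theorems}\label{s:results}

We identify the set $[X]^e$ of $e$-element subsets of $X\subseteq\N$ with the set of increasing $e$-tuples, and write $[a,R]^e$ for $[\{a,\dots,R\}]^e$. Cartesian powers of intervals are written $\{0,\dots,k\}^e$. Vectors are ordered coordinatewise and functions pointwise. We put $2_0(i)=i$ and $2_{n+1}(i)=2^{2_n(i)}$. Logarithms are binary, $\log^d$ is the $d$-fold iterate, and $l^{-1}(i)=\min\{k:l(k)\ge i\}$. By $\RFN(T)$ we mean uniform $\Sigma_1$-reflection for $T$, that is, $1$-consistency. For $\RCA$ see \cite{S}.

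\subsection{Adjacent Ramsey}

For a tuple $x$, let $x^-$ be $x$ without its last entry and $x^+$ be $x$ without its first entry.

\begin{definition}
Let $Q$ be a quasi-order. A colouring $C\colon[X]^e\to Q$ is \emph{bad} if $C(x^-)\not\le C(x^+)$ for all $x\in[X]^{e+1}$. For $e=1$ we speak of a bad sequence. A colouring into $\N^r$ is \emph{$f$-limited} if $\max C(x)\le f(\max x)+1$ for all $x$.
\end{definition}

\begin{definition}
$\AR^e_f$ states that for every $r$ there is $R$ such that no $f$-limited $C\colon[0,R]^e\to\N^r$ is bad. The least such $R$ is $\AR^e_f(r)$.

$\AR^{e,r}_f$ states that for every $a$ there is $R$ such that no $f$-limited $C\colon[a,R]^e\to\N^r$ is bad.
\end{definition}

A number in the place of $f$ denotes a constant function.

\subsection{Paris--Harrington}

\begin{definition}
$\PH^e_f$ states that for all $a,r$ there is $R$ such that every $C\colon[a,R]^e\to r$ has a nonempty homogeneous set $Y$ with $|Y|\ge f(\min Y)$.
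\end{definition}

Let $\omega_0(l)=l$ and $\omega_{n+1}(l)=\omega^{\omega_n(l)}$. We use the fundamental sequences with $0[x]=0$ in which $\alpha[x]$ replaces the last summand $\omega^\beta$ of $\alpha$ by $0$, $\omega^{\beta-1}\cdot x$ or $\omega^{\beta[x]}$, according as $\beta$ is zero, a successor or a limit. A set $\{x_0<\dots<x_n\}$ is $\alpha$-large if $\alpha[x_0]\cdots[x_n]=0$. We rely on the following known facts.

\begin{theorem}\label{t:known}\mbox{}
\begin{enumerate}
\item $\IS_1$ proves $\PH^{d+2}_\id\leftrightarrow\RFN(\IS_{d+1})$ for each $d$, and it proves $(\forall e\,\PH^e_\id)\leftrightarrow\RFN(\PA)$.
\item For each of these Paris--Harrington statements, the least $R$ which works for all parameters $\le n$ eventually dominates, as a function of $n$, every provably total function of the corresponding theory.
\item $\RCA$ proves, for all $d,r$: if $X$ is $\omega_{d+1}(r+5)$-large and $\min X\ge3$, then every $C\colon[X]^{d+2}\to r$ has a homogeneous $Y$ with $|Y|>\min Y$.
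\end{enumerate}
\end{theorem}

\begin{pf}
For (1) and (2) see \cite{PH}, \cite{Paris}, \cite{KS} and \cite[Chapter II]{HP}. Item (3) is due to Ketonen and Solovay \cite{KS}. Its formalisation is in \cite{Plarge}.
\end{pf}

\subsection{Kanamori--McAloon}

A set is $\min$-homogeneous if the colour of a tuple from it depends only on the first entry.

\begin{definition}
$\KM^e_f$ states that for all $a,m$ there is $R$ such that every $C\colon[a,R]^e\to\N$ with $C(x)\le f(\min x)$ has a $\min$-homogeneous set of size $m$.
\end{definition}

In all three cases, omitting the superscript means quantifying over all dimensions $e\ge1$.

\subsection{Phase transition results}

To each statement $\varphi$ we attach a theory $T_\varphi$ and a scale $l_c$. Here $d\ge0$.
\[
\begin{array}{l|l|l}
\varphi & T_\varphi & l_c(k)\\ \hline
\AR^{d+1},\ \KM^{d+2} & \IS_{d+1} & 2_d((k+2)^c)\\
\PH^{d+2} & \IS_{d+1} & 2_{d+1}(c(k+1))\\
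\AR,\ \PH,\ \KM & \PA & 2_c(k)
\end{array}
\]

\begin{definition}
$W_\varphi(f)$ is the $\Pi^0_2$ statement: for every $c$ there is $k$ such that $f$ takes the value $k$ more than $l_c(k)$ times.
\end{definition}

\begin{theorem}\label{t:main}
For each $\varphi$ in the table, $\RCA$ proves that for every $f\colon\N\to\N$:
\begin{enumerate}
\item $W_\varphi(f)\rightarrow\varphi_f$,
\item $\varphi_f\rightarrow W_\varphi(f)\vee\RFN(T_\varphi)$.
\end{enumerate}
\end{theorem}

Over $T_\varphi$, the principle $\RFN(T_\varphi)$ implies $\varphi_\id$, by Theorem~\ref{t:known}, \cite{FP} and \cite{KM}. So for $f\le\id$ we obtain the exact strength: $\varphi_f$ is equivalent to $W_\varphi(f)\vee\varphi_\id$.

Let $M_f(n)$ be the least $R$ which witnesses $\varphi_f$ for all parameters $\le n$. Let $w_f(c)$ be the least $R$ such that $f$ takes some value $k$ more than $l_c(k)$ times on $\{0,\dots,R\}$, and $\infty$ if there is none.

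\begin{theorem}\label{t:class}
Let $\varphi$ be in the table and let $\IS_1\subseteq T\subseteq T_\varphi$.
\begin{enumerate}
\item If $f$ is provably total in $T$, then $T\vdash\varphi_f$ if and only if $T\vdash W_\varphi(f)$.
\item For arbitrary $f$, computable or not, $M_f$ is bounded by a provably total function of $T$ if and only if $w_f$ is.
\end{enumerate}
\end{theorem}

For nondecreasing $f$ the criterion takes a simpler form:
\begin{equation}\label{e:mono}
W_\varphi(f)\ \leftrightarrow\ \forall c\,\exists i\ \ l_c(f(i))\le i .
\end{equation}
Indeed, a value $k$ taken more than $l_c(k)$ times is taken at some $i\ge l_c(k)$. Conversely, all three scales satisfy $(k+1)l_c(k)\le l_{c+2}(k)$. Hence if $l_{c+2}(f(i))\le i$, some $k\le f(i)$ is taken more than $l_c(k)$ times on $\{0,\dots,i\}$.

For $f(i)=l^{-1}_{H^{-1}(i)}(i)$, condition \eqref{e:mono} says that $H^{-1}$ is unbounded, that is, $H$ is total. This gives the thresholds of \cite{P}. In general, however, provability is not a matter of lying below a threshold function. Let $x_0=0$ and $x_{n+1}=x_n+2_n(x_n)+1$, and let $f(i)=x_n$ for $x_n\le i<x_{n+1}$. Then $f(i)=i$ infinitely often, and yet $\IS_1$ proves $\AR_f$, $\PH_f$ and $\KM_f$.

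We turn to $\AR^{d+1,r}_f$. There is no transition if $d=0$ or $r=1$. The first case is Dickson's lemma for fixed $r$, and in the second a bad colouring yields a decreasing sequence of natural numbers.

\begin{theorem}\label{t:fixed}
Let $d\ge1$, $r\ge2$ and $(d,r)\ne(1,2)$. Put $A(k)=\AR^{d+1}_k(r)$. Then $\RCA$ proves, for every $f$:
\begin{enumerate}
\item If for every $a$ there is $k$ such that more than $A(k)$ numbers $x\ge a$ have $f(x)\le k$, then $\AR^{d+1,r}_f$.
\item If, from some point on, $f$ takes each value $k$ at most $A(k)$ times, then $\AR^{d+1,r}_{f+1}\rightarrow\RFN(\IS_d)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:unit}
For such $d,r$, let $t$ be the nondecreasing function which takes each value $k$ exactly $A(k)$ times. Then
\[
\IS_1\vdash\AR^{d+1,r}_t\qquad\text{and}\qquad\IS_d\nvdash\AR^{d+1,r}_{t+1}.
\]
\end{corollary}

\begin{pf}
The function $t$ is primitive recursive. It satisfies the hypothesis of (1), with $k=a+1$, and that of (2). Apply G\"odel's second theorem.
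\end{pf}

The numbers $A(k)$ count the higher order partitions of Moshkovitz and Shapira \cite{MS}; see \eqref{e:A} below. For $r=2$ their estimate $A(k)=2_d((2+o(1))k)$ gives $t(i)\sim\frac12\log^d(i)$. For $(d,r)=(1,3)$, MacMahon's formula gives $t(i)\sim\sqrt{\log(i)/\gamma}$ with $\gamma=\frac92\log3-6$. Our proofs do not use these asymptotics.

\begin{theorem}\label{t:exc}
Theorem~\ref{t:main} and Theorem~\ref{t:class}(1) also hold for $\varphi=\AR^{2,2}$, with $T_\varphi=\IS_1$ and $l_c(k)=(k+2)^c$.
\end{theorem}

\section{Lower bounds}\label{s:lower}

Until Subsection~\ref{ss:sharp} we argue in $\RCA$. We assume that reflection fails and that the fibres $\{x:f(x)=k\}$ are small. From this we build one colouring of a final segment of $\N$ whose restrictions refute $\varphi_f$. As in \cite{P}, tuples inside a fibre are handled by estimates for constant parameters, and the other tuples by a colouring for the identity.

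Two observations will be used repeatedly. First, induction on $j$ gives, for $u,v\ge1$,
\begin{equation}\label{e:tower}
u\cdot2_j(v)\le2_j(uv),\qquad 2_{j+1}(v)^u\le2_{j+1}(uv).
\end{equation}
Second, suppose the sizes of the fibres of $f$ are bounded by a function of $k$. Then for each $k_0$ we have $f\ge k_0$ on a final segment. This is because $|\{x\le R:f(x)<k_0\}|$ is bounded independently of $R$, and so attains a maximum by $\Sigma^0_1$-induction.

\subsection{Adjacent Ramsey}

Let $(*_d)$ be the following statement: there are $b$ and a bad $B\colon[\N]^{d+1}\to\N^b$ with $\max B(x)\le\min x+1$ for all $x$. The colouring of ordinals in the next proof is that of Friedman and Pelupessy \cite{FP}.

\begin{lemma}\label{l:seed}
If $\RFN(\IS_{d+1})$ fails, then $(*_d)$ holds. If $\RFN(\PA)$ fails, then $(*_d)$ holds for all sufficiently large $d$.
\end{lemma}

\begin{pf}
By Theorem~\ref{t:known}(1) it suffices to derive $(*_d)$ from the failure of $\PH^{d_0+2}_\id$ for some $d_0\le d$. Say it fails for $a\ge3$ and $r$, and put $l=r+5$. By Theorem~\ref{t:known}(3) the sequence
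\[
\alpha_0=\omega_{d_0+1}(l)[a],\qquad\alpha_{i+1}=\alpha_i[a+i+1]
\]
never reaches $0$. So it is an infinite descending sequence below $\omega_{d+1}(l)$.

Let $|\alpha|$ be the maximum of the number of terms, the coefficients, and the values $|\gamma|$ for the exponents $\gamma$, in the Cantor normal form of $\alpha$. Induction on normal forms gives $|\alpha[x]|\le\max(|\alpha|+1,x)$. Hence $|\alpha_i|\le i+s$, where $s=\max(|\alpha_0|,a)$.

For $\alpha>\beta$ let $\Delta(\alpha,\beta)=(p,u,\gamma)$, where $p\ge1$ is the first position at which the normal forms differ and $\omega^\gamma u$ is the $p$-th term of $\alpha$. For $\alpha\le\beta$ let $\Delta(\alpha,\beta)=(0,0,0)$. Then
\[
\Delta(\alpha,\beta)\le\Delta(\beta,\beta')\ \Rightarrow\ \alpha\le\beta .
\]
Otherwise $\beta$ would have a term $\ge\omega^\gamma u$ at a position $\ge p$, which contradicts $\alpha>\beta$ and the choice of $p$.

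We define vectors $\Phi_j(\beta_0,\dots,\beta_j)\in\N^{l+2j}$ for ordinals $\beta_i<\omega_{j+1}(l)$. The vector $\Phi_0(\beta)$ lists the coefficients of $\omega^{l-1},\dots,\omega^0$ in $\beta$. If $\Delta(\beta_i,\beta_{i+1})=(p_i,u_i,\gamma_i)$, then
\[
\Phi_{j+1}(\beta_0,\dots,\beta_{j+1})=(p_0,u_0,\Phi_j(\gamma_0,\dots,\gamma_j)).
\]
By induction on $j$, all entries are at most $|\beta_0|$, and $\Phi_j(\beta_0,\dots,\beta_j)\le\Phi_j(\beta_1,\dots,\beta_{j+1})$ implies $\beta_0\le\beta_1$.

Thus $x\mapsto\Phi_d(\alpha_{x_0},\dots,\alpha_{x_d})$ is bad, with entries at most $x_0+s$. To obtain $B$, split each entry into $s$ summands, each at most $x_0+1$. This preserves badness.
\end{pf}

\begin{lemma}\label{l:pattern}
Assume $(*_d)$. There is $b$ such that for every $X\subseteq\N$ and every $g\colon X\to\N$ there is $V\colon[X]^{d+1}\to\N^b$ with the following properties:
\begin{enumerate}
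\item $\max V(x)\le1+\min_ig(x_i)$.
\item If $x\in[X]^{d+2}$ and $V(x^-)\le V(x^+)$, then $g$ is constant on $x$.
\end{enumerate}
For $d=0$, $V(x)\le V(y)$ implies $g(x)=g(y)$, whatever the order of $x$ and $y$.
\end{lemma}

\begin{pf}
The vector $V(x_0,\dots,x_d)$ has three blocks. The first is a unit vector of length $3^d$ which codes the word in $\{<,=,>\}^d$ obtained by comparing each $g(x_i)$ with $g(x_{i+1})$. The second is $B(g(x_0),\dots,g(x_d))$ if $g(x_0)<\dots<g(x_d)$, and zero otherwise. The third is $\min_ig(x_i)$.

Suppose $V(x^-)\le V(x^+)$. The two words agree, so all $d+1$ comparisons along $x$ have the same outcome. The second block excludes $<$ and the third excludes $>$. For $d=0$ this argument does not use the order of the two points.
\end{pf}

For the fibres we use a standard stepping-up colouring; compare \cite{F} and \cite{P}. Let $\delta(x,y)$ be the highest binary position at which $x$ and $y$ differ, with $\delta(x,x)=0$. For $x<y<z$ we have $\delta(x,y)\ne\delta(y,z)$, and $\delta(x,z)$ is the larger of the two.

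\begin{lemma}\label{l:const}
For all $d,c,k$ there is a map $G$ from arbitrary $(d+1)$-tuples of numbers below $2_d((k+2)^c)$ to $\{0,\dots,k+1\}^{2c+3d}$ such that $G(x_0,\dots,x_d)\le G(x_1,\dots,x_{d+1})$ implies $x_0=x_1$.
\end{lemma}

\begin{pf}
For $d=0$, list $u$ and $k+1-u$ for each of the $c$ digits $u$ of $x_0$ in base $k+2$. Given $G$ for $d$, put $\delta_i=\delta(x_i,x_{i+1})$. Map $(x_0,\dots,x_{d+1})$ to $G(\delta_0,\dots,\delta_d)$, followed by a unit vector of length $3$ coding the sign of $x_1-x_0$. An inequality between consecutive values forces $\delta_0=\delta_1$, and forces $x_1-x_0$ and $x_2-x_1$ to have the same sign. This sign must then be $0$.
\end{pf}

\begin{lemma}\label{l:compress}
Assume $(*_d)$, and let $f$ take each value $k$ at most $2_d((k+2)^c)$ times. Then there are $b$ and a bad $D\colon[\N]^{d+1}\to\N^b$ with
\[
\max D(x)\le1+\min_i\big\lfloor\sqrt{f(x_i)}\big\rfloor .
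\]
In particular $\AR^{d+1}_f$ fails. For $d=0$ we have $D(x)\not\le D(y)$ for all $x\ne y$.
\end{lemma}

\begin{pf}
Let $g=\lfloor\sqrt f\rfloor$. By \eqref{e:tower}, the number of times that $g$ takes the value $k$ is at most
\[
(2k+1)\cdot2_d((k+2)^{2c})\le2_d((k+2)^{2c+2}).
\]
Let $\rho(x)=|\{y<x:g(y)=g(x)\}|$. If $g$ has constant value $k$ on the tuple $x$, put $E(x)=G(\rho(x_0),\dots,\rho(x_d))$, with $G$ from Lemma~\ref{l:const} for $d,2c+2,k$. Otherwise let $E(x)$ be zero. Take $D=(V,E)$ with $V$ from Lemma~\ref{l:pattern}.

If $D(x^-)\le D(x^+)$, then $g$ is constant on $x$ and $\rho(x_0)=\rho(x_1)$. So $x_0=x_1$, which is impossible. The same argument proves the last claim.
\end{pf}

\subsection{Paris--Harrington}

We need a many-coloured form of the Erd\H{o}s--Hajnal lower bound \cite{GRS}. We include the argument to show how the constants behave.

\begin{lemma}\label{l:EH}
For all $d$ and $c\ge1$ there is $q$ such that, for every $k\ge2d+3$, the $(d+2)$-tuples from a set of size $2_{d+1}(c(k+1))$ have a $q$-colouring with no homogeneous set of size $k$.
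\end{lemma}

\begin{pf}
Let $n=k-d\ge3$. By Erd\H{o}s's counting argument \cite{GRS}, the pairs from $2^{\lfloor n/2\rfloor}$ points have a $2$-colouring with no homogeneous $n$-set. Consider sequences of $4c$ such points. Colour a pair of sequences by the first position where they differ, together with the colour at that position. There is still no homogeneous $n$-set, and there are at least $2^{c(k+1)}$ sequences.

Now apply the following step $d$ times. Let $\chi$ colour the $e$-tuples below $N$ with no homogeneous $m$-set, where $m>e\ge2$. Colour $x_0<\dots<x_e<2^N$ by the pattern of ascents and descents of the sequence $\delta(x_i,x_{i+1})$ and, if this sequence is monotone, also by its $\chi$-colour.

Suppose there is a homogeneous $(m+1)$-set. Comparing consecutive tuples shows that its sequence of $m$ values $\delta(x_i,x_{i+1})$ is strictly monotone. By the maximum rule for $\delta$, any $e$ of these values arise from an $(e+1)$-tuple of the set. So they form a $\chi$-homogeneous $m$-set, a contradiction. The number of colours never depends on $k$.
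\end{pf}

\begin{lemma}\label{l:PH}
Assume $(*_d)$, and let $f$ take each value $k$ at most $2_{d+1}(c(k+1))$ times. Then $\PH^{d+2}_f$ fails.
\end{lemma}

\begin{pf}
We may assume $c\ge1$. Let $X$ be a final segment on which $f\ge2d+3$, and take $V$ from Lemma~\ref{l:pattern} for $g=f-d-3$. We colour $x\in[X]^{d+2}$ using two disjoint finite palettes. If $f$ has constant value $k$ on $x$, we use the colouring of that fibre given by Lemma~\ref{l:EH}. Otherwise we use the least $j$ with $V(x^-)_j>V(x^+)_j$.

Suppose $Y$ is homogeneous and $|Y|\ge f(\min Y)$. For a colour from the first palette, $Y$ lies in one fibre, contrary to Lemma~\ref{l:EH}. For a colour $j$ from the second, coordinate $j$ of $V$ strictly decreases along the $|Y|-d$ tuples of $d+1$ consecutive elements of $Y$. Hence $|Y|-d\le g(\min Y)+2$, that is, $|Y|<f(\min Y)$.
\end{pf}

\subsection{Kanamori--McAloon}

\begin{lemma}\label{l:KM}
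Under the hypotheses of Lemma~\ref{l:compress}, $\KM^{d+2}_f$ fails.
\end{lemma}

\begin{pf}
Take $D$ and $b$ from that lemma, and a final segment $X$ on which $f\ge(b+1)^2$. For $x\in[X]^{d+2}$ let $j<b$ be least with $D(x^-)_j>D(x^+)_j$, and put
\[
C(x)=b\cdot D(x^+)_j+j .
\]
Since $D(x^+)_j\le\sqrt{f(x_0)}$, we have $C(x)<b(\sqrt{f(x_0)}+1)\le f(x_0)$.

Suppose $Y$ is $\min$-homogeneous of size $b+d+2$, and let $y_1<\dots<y_{d+1}$ be its last elements. Each of the other $b+1$ elements determines an index $j$, so two of them, $x<x'$, determine the same $j$. From $C(x,x',y_1,\dots,y_d)=C(x,y_1,\dots,y_{d+1})$ we obtain
\[
D(x',y_1,\dots,y_d)_j=D(y_1,\dots,y_{d+1})_j .
\]
But $j$ is also the index of $(x',y_1,\dots,y_{d+1})$, so the left side exceeds the right side.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:main}(2)]
For fixed dimension, combine Lemma~\ref{l:seed} with Lemma~\ref{l:compress}, \ref{l:PH} or \ref{l:KM}. For unrestricted dimension, suppose that $\RFN(\PA)$ fails and that $f$ takes each value $k$ at most $2_c(k)$ times. Choose $d\ge c$ with $(*_d)$. The same three lemmas, whose proofs are uniform in $d$, then apply.
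\end{pf}

\subsection{A fixed number of coordinates}

Fix $r\ge2$. Let $Q_0=\N^r$. Let $Q_{j+1}$ consist of the finite subsets of $Q_j$, where $S\le S'$ means that every element of $S'$ lies above an element of $S$. Define $Q_j(k)\subseteq Q_j$ in the same way, starting from $Q_0(k)=\{0,\dots,k\}^r$. Let $L_j(k)$ be the number of equivalence classes of the quasi-order $Q_j(k)$. Call a colouring $C$ into $Q_j$ \emph{$g$-bounded} if $C(x)\in Q_j(g(\max x))$ for all $x$. For $j=0$, being $f$-limited means being $(f+1)$-bounded.

The next lemma is the down-set argument of Moshkovitz and Shapira \cite{MS}, with a variable bound. A link between adjacent Ramsey and $Q_1$, viewed as the order of monomial ideals, is also used in \cite{Pmon}.

\begin{lemma}\label{l:transfer}
Let $e\ge1$ and $g\colon X\to\N$. There is a bad $g$-bounded $C\colon[X]^{e+1}\to Q_j$ if and only if there is a bad $g$-bounded $C'\colon[X]^e\to Q_{j+1}$.
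\end{lemma}

\begin{pf}
Given $C$, let $C'(y)=\{C(z,y):z\in X,\ z<\min y\}$. For $x\in[X]^{e+1}$, the element $C(x)$ belongs to $C'(x^+)$ and lies above no element of $C'(x^-)$. So $C'$ is bad.

Given $C'$, let $C(x)$ be the first element of $C'(x^+)$ which lies above no element of $C'(x^-)$. For $(z,y,z')\in[X]^{e+2}$ we have $C(z,y)\in C'(y)$, while $C(y,z')$ lies above no element of $C'(y)$. So $C$ is bad. Both constructions respect the bound.
\end{pf}

The longest bad sequences in $Q_d(k)$ have length $L_d(k)$: the terms must be inequivalent, and we can list the classes along a reversed linear extension. By Lemma~\ref{l:transfer}, a set therefore carries a bad colouring of its $(d+1)$-tuples into $Q_0(k)$ exactly if it has at most $L_d(k)$ elements. In particular, for every $r$,
\begin{equation}\label{e:A}
\AR^{d+1}_k(r)=L_d(k+1)\le2_d((k+2)^r).
\end{equation}

We represent $S\in Q_1$ by its \emph{height function} $h\colon\N^{r-1}\to\N\cup\{\infty\}$. Here $h(y)$ is the least $z$ such that $(y,z)$ lies above an element of $S$. The order of $Q_1$ becomes the pointwise order. The classes of $Q_1(k)$ correspond to the nonincreasing maps
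\[
\{0,\dots,k\}^{r-1}\to\{0,\dots,k,\infty\},
\]
extended to $\N^{r-1}$ by replacing all arguments above $k$ by $k$.

Let $P_k$ be the ordered set of nonincreasing maps $\{0,\dots,k-1\}^{r-1}\to\{0,\dots,k\}$, extended to $\N^{r-1}$ by replacing all arguments above $k-1$ by $k-1$. Renaming $\infty$ as $k$ identifies the classes of $Q_1(k-1)$ with $P_k$.

For Theorem~\ref{t:fixed}(2) we have to fit two things into $Q_1(k)$: as much room as there is in $Q_1(k-1)$, and vectors with an arbitrary number $b$ of coordinates. We store the vectors as Young diagrams. That such diagrams form very long bad sequences is known from \cite{PW} and \cite{HS}.

\begin{lemma}\label{l:young}
For every $b$ there are $s$ and nonincreasing functions $\eta_v\colon\N\to\{0,\dots,s\}$, for $v\in\N^b$, such that $\eta_v(i)=0$ for $i\ge\max v+s$, and $\eta_v\le\eta_w$ implies $v\le w$.
\end{lemma}

\begin{pf}
Number the permutations of the coordinates by $j<n=b!$, and put $s=2n+b+2$. Let $j$ be the first permutation which sorts $v$ into a sequence $v'_1\ge\dots\ge v'_b$. Let $\eta_v(i)$ be the number of entries greater than $i$ in the nonincreasing sequence
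\[
v'_1+2n,\ \dots,\ v'_b+2n,\ 2n-j,\ j .
\]
If $\eta_v\le\eta_w$, the two sequences compare entrywise. Their last two entries show that $v$ and $w$ were sorted by the same permutation. The other entries then give $v\le w$.
\end{pf}

Put $\tau_v(y)=\infty$ if $y_1=0$, and $\tau_v(y)=\eta_v(y_1-1)$ otherwise. This is a height function in $Q_1(k)$ whenever $k>\max v+s$, and $\tau_v\le\tau_w$ implies $v\le w$.

\begin{lemma}\label{l:embed}
Let $k\ge2s+2$. There is a map $p\mapsto\hat p$ from $P_k$ to $Q_1(k)$ such that $\hat p\le\hat q$ implies $p\le q$, and every $\hat p$ is incomparable with every $\tau_v$.
\end{lemma}

\begin{pf}
Let $\mathbf e=(1,0,\dots,0)\in\N^{r-1}$ and define
\[
\hat p(y)=\begin{cases}
\min(k,\ p(0)+s+1)&\text{if }y_1=0,\\
\max(p(0),\ s+1)&\text{if }y=\mathbf e,\\
p(y-\mathbf e)&\text{otherwise.}
\end{cases}
\]
The first value is at least the second, and the second is at least every value of $p$. So $\hat p$ is nonincreasing. Its values are at most $k$, and they do not change when arguments above $k$ are replaced by $k$. Hence $\hat p$ is a height function in $Q_1(k)$. Incomparability follows from $\hat p(0)<\infty=\tau_v(0)$ and $\hat p(\mathbf e)>s\ge\tau_v(\mathbf e)$.

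Let $\hat p\le\hat q$. The third line gives $p(y)\le q(y)$ for $y\ne0$. Suppose $p(0)>q(0)$. If $p(0)>s+1$, then $\hat p(\mathbf e)>\hat q(\mathbf e)$. Otherwise $p(0)+s+1\le k$, and then $\hat p(0)>\hat q(0)$. Both are impossible.
\end{pf}

This will suffice for $d\ge2$. For $d=1$ a single height function has to do both jobs, and we store the diagram in the set where it is infinite. The next lemma shows that enough room remains.

\begin{lemma}\label{l:count}
Let $r\ge3$ and let $k$ be sufficiently large. For every down-set $\Lambda\subseteq\{0,\dots,k-1\}^{r-1}$ with $|\Lambda|\le\sqrt k$, at least $L_1(k-1)$ height functions in $Q_1(k)$ are infinite exactly on $\Lambda$.
\end{lemma}

\begin{pf}
The number $Z=L_1(k-1)=|P_k|$ counts the down-sets of $\{0,\dots,k-1\}^r$. Let $Z^+$ count the down-sets of the longer box $\{0,\dots,k\}\times\{0,\dots,k-1\}^{r-1}$. Taking column heights shows that there are at least $Z^+$ nonincreasing maps $\{0,\dots,k\}^{r-1}\to\{0,\dots,k\}$. Overwriting their values on $\Lambda$ with $\infty$ yields at least $Z^+/(k+1)^{\sqrt k}$ functions of the required kind. So it suffices to prove
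\begin{equation}\label{e:gain}
Z^+\ge Z\cdot\frac{2^{k^{3/4}}}{2(k+1)} .
\end{equation}

The coordinate sum takes at most $rk$ values on $\{0,\dots,k-1\}^r$. So this box has an antichain of size at least $k^2/r$, and $Z\ge2^{k^2/r}$. The number of down-sets with at most $k^{7/4}$ maximal elements is at most $(k^r+1)^{k^{7/4}}$, which is at most $Z/2$ for large $k$.

Take any of the other down-sets. Slice it along the first coordinate into $S_0\supseteq\dots\supseteq S_{k-1}$, and put $S_k=\emptyset$. Some slice $S_i$ contains at least $k^{3/4}$ maximal elements of the whole down-set. For each set $U$ of these elements, $S_i\setminus U$ is a down-set containing $S_{i+1}$. Inserting it as a new slice after $S_i$ gives a down-set of the longer box. Different sets $U$ give different results. Each result comes from at most $k+1$ original down-sets, since the original is recovered by deleting a slice. This proves \eqref{e:gain}.
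\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:fixed}(2)]
Assume that $\RFN(\IS_d)$ fails, so that $(*_{d-1})$ holds. Put $g=f+2$. By \eqref{e:A} there is a final segment $X$ on which $g$ takes each value $k$ at most $L_d(k-1)$ times. Shrinking $X$, we can make $g$ as large as we like on $X$. We construct a bad $g$-bounded $C\colon[X]^d\to Q_1$. By Lemma~\ref{l:transfer} this gives a bad $(f+1)$-limited colouring of $[X]^{d+1}$ into $\N^r$, so $\AR^{d+1,r}_{f+1}$ fails.

\emph{Case $d\ge2$.} Take $b$ from Lemma~\ref{l:pattern} for $d-1$, and then $s$ from Lemma~\ref{l:young}. Arrange that $g\ge2s+2$ on $X$. Let $V\colon[X]^d\to\N^b$ be given by Lemma~\ref{l:pattern} for the function $g-2s-2$.

The fibre $X_k=\{x\in X:g(x)=k\}$ carries a bad sequence in $Q_d(k-1)$. By Lemma~\ref{l:transfer} it carries a bad colouring $E_k\colon[X_k]^d\to P_k$. Working with positions in the fibre, we obtain these colourings uniformly in $k$. Put
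\[
C(x)=\begin{cases}
\widehat{E_k(x)}&\text{if }x\subseteq X_k,\\
\tau_{V(x)}&\text{if $g$ is not constant on $x$.}
\end{cases}
\]
This colouring is $g$-bounded, because $\max V(x)+s<g(\max x)$.

Suppose $C(x^-)\le C(x^+)$. By Lemma~\ref{l:embed} both tuples fall under the same clause. Under the first clause they lie in the same $X_k$, since they overlap. Then $E_k(x^-)\le E_k(x^+)$, although $E_k$ is bad. Under the second clause $V(x^-)\le V(x^+)$. Then $g$ is constant on $x$, which contradicts that clause.

\emph{Case $d=1$, $r\ge3$.} Lemma~\ref{l:compress}, applied in dimension one to $k\mapsto\lfloor\sqrt k\rfloor$, gives pairwise incomparable vectors $v_k\in\N^b$ with $\max v_k\le1+k^{1/4}$. With $s$ from Lemma~\ref{l:young}, put
\[
\Lambda_k=\{(i,j,0,\dots,0)\in\N^{r-1}:j<\eta_{v_k}(i)\}.
\]
These are down-sets, and none of them contains another. Their sizes satisfy $|\Lambda_k|\le s(k^{1/4}+1+s)$. So we can arrange that Lemma~\ref{l:count} applies to $\Lambda_k$ for every value $k$ of $g$ on $X$.

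List the height functions in $Q_1(k)$ which are infinite exactly on $\Lambda_k$ along a reversed linear extension. Assign them in order to the points $x\in X$ with $g(x)=k$; by Lemma~\ref{l:count} there are enough. This defines $C$. If $C(x)\le C(y)$, then $\Lambda_{g(x)}\subseteq\Lambda_{g(y)}$. Hence $g(x)=g(y)$, and so $x\ge y$. Thus $C$ is bad.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:main}(2) for $\AR^{2,2}$]
Suppose that $\RFN(\IS_1)$ fails and that $f$ takes each value $k$ at most $(k+2)^c$ times. Take $D$ from Lemma~\ref{l:compress} with $d=0$. For $r=2$, the height functions $\eta_{D(x)}$ form a bad sequence in $Q_1$. It is $(f+1)$-bounded on any final segment where $\sqrt f+s\le f$. By Lemma~\ref{l:transfer}, $\AR^{2,2}_f$ fails.
\end{pf}

\subsection{Sharpening}\label{ss:sharp}

It remains to remove the disjunct $\RFN(T_\varphi)$. For provability we use the familiar fact that the negation of reflection is partially conservative; compare \cite{KL}.

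\begin{pf}[Proof of Theorem~\ref{t:class}, ``only if'']
(1) Suppose $T\vdash\varphi_f$. Choose a finitely axiomatised $T_0$ with $\IS_1\subseteq T_0\subseteq T$ which proves $\varphi_f$ and the totality of $f$. Write $W$ for $W_\varphi(f)$. Every model of $T_0$, with its $\Delta_1$-definable sets, is a model of $\RCA$ containing $f$ \cite[IX.1]{S}. So $T_0\vdash W\vee\RFN(T_\varphi)$.

The inclusion of $T_0$ in $T_\varphi$ is a true $\Sigma_1$ fact, hence provable. Uniform $\Sigma_1$-reflection implies reflection for $\Pi_2$ sentences, and $W$ is such a sentence. Therefore $T_0\vdash\Pr_{T_0}(\ulcorner W\urcorner)\to W$. By L\"ob's theorem, $T_0\vdash W$. This argument applies to $\AR^{2,2}$ as well.

(2) For $f'=\min(f,\id)$ we have $M_{f'}\le M_f$. We also have $w_f(c)\le w_{f'}(c+1)$, because $f'(x)=k$ implies $f(x)=k$ or $x=k$. So we may assume $f\le\id$.

Let $H$ be the function from Theorem~\ref{t:known}(2) for $T_\varphi$. By Theorems~\ref{t:known}(1) and~\ref{t:main}(2), $\RCA$ proves: if a function $M$ supplies witnesses for $\varphi_f$, then
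\[
\forall c\,\exists y\,(w_f(c)\le y\ \vee\ H(c)\le y).
\]
The hypothesis is $\Pi^0_1$ in $f$ and $M$. By Parsons' theorem with function parameters (see \cite[IX.3]{S}), the $\Pi^0_2$ theorems of $\RCA$ have witnesses which are primitive recursive in the parameters. Hence $\min(w_f,H)$ is bounded by a function primitive recursive in $f$ and $M_f$.

If $M_f$ is bounded by a provably total function of $T$, it follows that $\min(w_f,H)\le F$ for some provably total $F$. Since $H$ eventually exceeds $F$, we have $w_f(c)\le F(c)$ for all large $c$. As $w_f$ is nondecreasing, this is enough.
\end{pf}

\section{Upper bounds}\label{s:upper}

For the statements in the table, one large fibre is enough. We again argue in $\RCA$.

\begin{lemma}\label{l:upper}
Let $\varphi$ be in the table. From the parameters of an instance of $\varphi$ one can compute, primitive recursively, a number $c$ with the following property. If $f$ takes some value $k$ more than $l_c(k)$ times on $\{0,\dots,R\}$, then $R$ witnesses that instance of $\varphi_f$.
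\end{lemma}

\begin{pf}
For $\AR^{d+1}$, take $c=r$, restrict the colouring to the fibre, and use \eqref{e:A}.

For the other two statements we recall the argument of Erd\H{o}s and Rado \cite{ER}. Consider a $q$-colouring, $q\ge2$, of the $(e+1)$-tuples from $q^{n^e}$ points. Repeat the following $n$ times. Select the least remaining point. Classify the other remaining points $z$ by the colours of the tuples which consist of $e-1$ earlier selected points, the new point and $z$. Keep a largest one of the at most $q^{n^{e-1}}$ classes.

At the end, one point still remains. Using it as last entry defines a colouring of the $e$-tuples of the $n$ selected points. Homogeneous and $\min$-homogeneous sets for this colouring have the same property for the original one. So if $N_e$ points suffice in dimension $e$, then $N_{e+1}=q^{N_e^e}$ points suffice in dimension $e+1$.

For $\PH$ on the fibre of $k$, take $q=\max(r,2)$ and $N_1=q(k+1)$. For $\KM$, take $q=k+2$ and $N_1=m+1$. In both cases \eqref{e:tower} gives $N_{d+2}\le l_c(k)$, with $c$ independent of $k$. Since $l_c(k)+a\le l_{c+a}(k)$, increasing $c$ makes up for the points below $a$.

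For unrestricted dimension, note that both scales for fixed $d$ are bounded by $2_{d+c+2}(k)$.
\end{pf}

This proves Theorem~\ref{t:main}(1). It also gives $M_f(n)\le w_f(c(n))$ for a primitive recursive $c$, so both ``if'' parts of Theorem~\ref{t:class} follow. For Theorem~\ref{t:fixed}(1), restrict the colouring to $A(k)+1$ points $x\ge a$ with $f(x)\le k$.

Only the exceptional case is left. Here a single fibre need not be large enough, so we use many of them.

\begin{lemma}\label{l:exc}
Suppose that for every $c$ some value $k$ is taken by $f$ more than $(k+2)^c$ times. Then $\AR^{2,2}_f$ holds.
\end{lemma}

\begin{pf}
Given $a$, put $R_0=a$ and $K_n=1+\max\{f(x):x\le R_n\}$. Let $R_{n+1}$ be least such that $f$ takes some value $k$ more than $(k+3)^{2K_n}$ times on $(R_n,R_{n+1}]$. It exists by the hypothesis for $c=4K_n+R_n+1$. Further put
\[
n_0=0,\qquad n_{j+1}=n_j+K_{n_j+1}^2+1,\qquad N=n_{2K_1+1}+1 .
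\]
We claim that $R_N$ is a witness for $a$. If not, Lemma~\ref{l:transfer} gives a bad sequence of height functions $h_x\in Q_1(f(x)+1)$, for $a\le x\le R_N$. These are functions of one variable, and they are pairwise distinct.

At most $(k+3)^{2K}$ functions $h\in Q_1(k+1)$ satisfy $h(K)<K$. Indeed, such an $h$ is determined by $h(0),\dots,h(K-1)$ together with the numbers $\min\{i:h(i)\le z\}$ for $z<K$, and all these lie in $\{0,\dots,k+1,\infty\}$. So for each $n<N$ we can choose $y_n\in(R_n,R_{n+1}]$ with
\[
h_{y_n}(K_n)\ge K_n .
\]
Since $h_a\not\le h_{y_n}$, this function is not identically $\infty$. Let $p_n$ be the number of arguments at which it is infinite, and let $q_n$ be its least value. Then $p_n,q_n\le K_{n+1}$.

The pairs $(p_n,q_n)$ form a bad sequence in $\N^2$. To see this, suppose that $m<n$, $p_m\le p_n$ and $q_m\le q_n$. Note that $h_{y_m}\in Q_1(K_n)$.
\begin{itemize}
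\item For $i<p_m$ we have $h_{y_n}(i)=\infty$.
\item For $p_m\le i\le K_n$ we have $h_{y_m}(i)\le K_n\le h_{y_n}(K_n)\le h_{y_n}(i)$.
\item For $i\ge K_n$ we have $h_{y_m}(i)=q_m\le q_n\le h_{y_n}(i)$.
\end{itemize}
So $h_{y_m}\le h_{y_n}$, which is impossible.

Let $\mu(n)=\min_{m\le n}p_m+\min_{m\le n}q_m$, and suppose $\mu(n')=\mu(n)$ with $n'>n$. For $n<i\le n'$ there is $m\le n$ with $p_m\le p_i$, and badness gives $q_i<q_m\le K_{n+1}$. Likewise $p_i<K_{n+1}$. The pairs are distinct, so $n'-n\le K_{n+1}^2$. Therefore $\mu(n_{j+1})<\mu(n_j)$ for all $j\le2K_1$. This contradicts $\mu(0)\le2K_1$.
\end{pf}

Together with Section~\ref{s:lower}, this completes the proof of Theorem~\ref{t:exc}.

\section{Some observations on the two conjectures}\label{s:obs}

Section 4 of the arXiv version of \cite{P} proposes two general principles. Both concern a theory $T\supseteq\IS_1$ and functions $M_f$ which are computable for computable $f$. These are assumed to be monotone, in the sense that $M_f(x)\le M_g(x)$ whenever $f(i)\le g(i)$ for all $i\le M_g(x)$. Least witnesses for the adjacent Ramsey statements have these properties.

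The \emph{lower bounds conjecture} assumes that $T$ does not prove $M_\id$ total, and that a nondecreasing $l$ is eventually bounded by $k\mapsto M_k(x)$ for some $x$. It concludes that $T$ does not prove $M_{l^{-1}}$ total.

The \emph{sharpening conjecture} assumes that $(c,k)\mapsto l_c(k)$ is nondecreasing, that $T$ proves no $M_{l_c^{-1}}$ total, and that $H$ eventually dominates the provably total functions of $T$. It concludes that $T$ does not prove $M_h$ total, where $h(i)=l^{-1}_{H^{-1}(i)}(i)$.

\begin{theorem}
Both conjectures fail for $T=\IS_1$.
\end{theorem}

\begin{pf}
Let $M_f(a)$ be the least $R$ in $\AR^{2,2}_f$. If $f$ is eventually the identity, the criterion in Theorem~\ref{t:exc} is false, so $\IS_1$ does not prove $M_f$ total. The inverse $\lambda$ of $k\mapsto2^k$ takes each value $k\ge1$ exactly $2^{k-1}$ times, so $\IS_1$ proves $M_\lambda$ total. However, by \eqref{e:A},
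\[
M_k(0)=\binom{2k+4}{k+2}\ge2^k .
\]
This refutes the first conjecture.

For the second, let $H$ be the Ackermann function and let $l_c(k)=\max(k,2^{\min(k,H(c))})$. This is nondecreasing. It is also primitive recursive, as is $H^{-1}$, since the graph of $H$ is. For each $c$ we have $l_c^{-1}(i)=i$ for $i>2^{H(c)}$, so the hypotheses hold. But for $c=H^{-1}(i)$ and $k\le i$ we have $l_c(k)=2^k$. Hence $h=\lambda$, provably in $\IS_1$.
\end{pf}

So the Ramsey numbers for constant parameters do not determine the threshold in general. They do for the statements in the table, and Corollary~\ref{c:unit} shows that in every nontrivial case other than $\AR^{2,2}$ they determine the threshold of $\AR^{d+1,r}$ to within $1$. We have not found an exact criterion inside that last window. We also do not know whether Corollary~\ref{c:unit} has an analogue for $\PH$ with a fixed number of colours, or for $\KM$ with fixed $m$.

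\begin{thebibliography}{99}
\bibitem{CLW} L. Carlucci, G. Lee, A. Weiermann, \emph{Sharp thresholds for hypergraph regressive Ramsey numbers}, J. Combin. Theory Ser. A 118 (2011), 558--585.
\bibitem{ER} P. Erd\H{o}s, R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) 2 (1952).
\bibitem{F} H. Friedman, \emph{Adjacent Ramsey theory}, draft, 2010.
\bibitem{FP} H. Friedman, F. Pelupessy, \emph{Independence of Ramsey theorem variants using $\varepsilon_0$}, Proc. Amer. Math. Soc. 144 (2016), 853--860.
\bibitem{GRS} R. Graham, B. Rothschild, J. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.
\bibitem{HP} P. H\'ajek, P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.
\bibitem{HS} K. Hatzikiriakou, S. Simpson, \emph{Reverse mathematics, Young diagrams, and the ascending chain condition}, J. Symb. Log. 82 (2017).
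\bibitem{KM} A. Kanamori, K. McAloon, \emph{On G\"odel incompleteness and finite combinatorics}, Ann. Pure Appl. Logic 33 (1987).
\bibitem{KS} J. Ketonen, R. Solovay, \emph{Rapidly growing Ramsey functions}, Ann. of Math. 113 (1981).
\bibitem{KLOW} M. Kojman, G. Lee, E. Omri, A. Weiermann, \emph{Sharp thresholds for the phase transition between primitive recursive and Ackermannian Ramsey numbers}, J. Combin. Theory Ser. A 115 (2008).
\bibitem{KL} G. Kreisel, A. L\'evy, \emph{Reflection principles and their use for establishing the complexity of axiomatic systems}, Z. Math. Logik Grundlag. Math. 14 (1968).
\bibitem{MS} G. Moshkovitz, A. Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Adv. Math. 262 (2014); arXiv:1206.4001.
\bibitem{Paris} J. Paris, \emph{A hierarchy of cuts in models of arithmetic}, Lecture Notes in Math. 834, Springer, 1980.
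\bibitem{PH} J. Paris, L. Harrington, \emph{A mathematical incompleteness in Peano arithmetic}, Handbook of Mathematical Logic, North-Holland, 1977.
\bibitem{P} F. Pelupessy, \emph{Phase transition results for three Ramsey-like theorems}, Notre Dame J. Form. Log. 57 (2016), 195--207; arXiv:1603.06695.
\bibitem{Pmon} F. Pelupessy, \emph{Monomial ideals and independence of $\IS_2$}, arXiv:1603.03509.
\bibitem{Plarge} F. Pelupessy, \emph{On $\alpha$-largeness and the Paris--Harrington principle in $\RCA$ and $\mathrm{RCA}_0^*$}, arXiv:1611.08988.
\bibitem{PW} F. Pelupessy, A. Weiermann, \emph{On the lengths of bad sequences of monomial ideals over polynomial rings}, Fund. Math. 216 (2012).
\bibitem{S} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{W} A. Weiermann, \emph{A classification of rapidly growing Ramsey functions}, Proc. Amer. Math. Soc. 132 (2004), 553--561.
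\bibitem{WH} A. Weiermann, W. Van Hoof, \emph{Sharp phase transition thresholds for the Paris Harrington Ramsey numbers for a fixed dimension}, Proc. Amer. Math. Soc. 140 (2012), 2913--2927.
\end{thebibliography}

\end{document}
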